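\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ct}{\tilde{C}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Unc}{\mathrm{Unc}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\Reg}{\mathrm{Regret}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A Short Proof of Adaptive Regret Bounds for Isotonic, Heavy-Tailed Contextual Bandits via Pointwise Band Widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee and Sen studied two-armed contextual bandits with monotone mean rewards and heavy-tailed noise. Their main theorem says that one policy has regret $\tilde O(T^{2/3})$ in general, and $\tilde O(\sqrt{kT})$ when the mean rewards have $k$ constant pieces. We give a short proof of both bounds, with smaller powers of $\log T$. The original argument counts the pieces of the isotonic quantile estimator. We instead bound the width of the confidence band at a single point, using only Hoeffding's inequality and the ballot theorem. The original proof also uses an anti-concentration condition on the noise that is missing from the statement, and we show that the original policy can have linear regret without it. We prove the bounds for the original policy under that condition. We also prove them on the whole stated parameter space, for the same elimination scheme run with a simpler band.
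\end{abstract}

\section{Introduction}

In a contextual bandit problem, a decision maker repeatedly sees a covariate, chooses an action, and learns the reward of that action alone. The price of learning depends on what is known about the mean rewards as functions of the covariate. Chatterjee and Sen \cite{CS} treated the case where these functions are monotone and the noise may be heavy-tailed. They proposed a policy that attains the minimax rate and adapts, without retuning, to piecewise constant rewards. The purpose of this paper is to prove their regret bounds by a much shorter route.

We begin with their model. Let $(X_t,\varepsilon_t)$, $1\le t\le T$, be i.i.d., with $X_t\sim\Unif(0,1)$ independent of $\varepsilon_t$. In round $t$ a policy sees $X_t$. It chooses an arm $A_t\in\{0,1\}$ using $X_t$, its past observations and possibly coin tosses, and it receives $F_{A_t}(X_t)+\varepsilon_t$. The unknown functions $F_0,F_1:[0,1]\to[0,1]$ are non-decreasing. The noise is symmetric with mean zero, and satisfies the following condition for known constants $\Ct,L>0$.

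\medskip\noindent
\textbf{Assumption A:} $\P(0<\varepsilon\le z)>\Ct z$ for $0<z\le L$.
\medskip

\noindent
This forces $\Ct L<1/2$, which we assume throughout. Let $\mathcal D(\Ct,L)$ be the set of all such models, and let $\mathcal D^{(k)}(\Ct,L)$ be the subset in which $F_0$ and $F_1$ each have at most $k$ constant pieces. With $F_*=\max\{F_0,F_1\}$, the regret of a policy $\pi$ is
\[
\Reg_T(\pi)=\sum_{t=1}^T\E\big[F_*(X_t)-F_{A_t}(X_t)\big].
\]

The policy $\pi^*$ of \cite{CS} works in epochs. It builds a confidence band for each arm, and stops exploring wherever the two bands separate. The main theorem \cite[Theorem 4]{CS} bounds its regret by
\begin{equation}\label{eq:CS}
CT^{2/3}(\log T)^{3/2}\ \text{ on }\mathcal D(\Ct,L),
\qquad
C(\sqrt k+1)\sqrt T(\log T)^2\ \text{ on }\mathcal D^{(k)}(\Ct,L).
\end{equation}
The proof passes through \cite[Lemma 8]{CS}, which uses $\P(\varepsilon\le 0)=1/2$ and assumes that $\P(0<\varepsilon\le z)=O(z)$ as $z\downarrow0$. For symmetric noise this amounts to the following further condition.

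\medskip\noindent
\textbf{Assumption B:} For a constant $B$, we have $\P(|\varepsilon|\le z)\le Bz$ for all $z\ge0$.
\medskip

\noindent
Without Assumption B, the first bound in \eqref{eq:CS} is false for $\pi^*$ (Lemma~\ref{lem:counter}). One can therefore keep either the parameter space or the band of \cite{CS}, and we prove both versions. Let $\pi^\circ$ be the policy obtained from $\pi^*$ by substituting a band made of window medians.

\begin{theorem}[Informal]
The policy $\pi^\circ$ satisfies both bounds in \eqref{eq:CS}, with no further assumption. The policy $\pi^*$ satisfies them under Assumption B. In each case the powers of $\log T$ can be lowered, and the rates are minimax optimal up to logarithmic factors (for $k\le T^{1/3}$ in the second bound).
\end{theorem}

\subsection{Confidence Bands for Isotonic Median Functions}

Both rates, for both policies, come from one local estimate.

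\begin{theorem}[Informal]
Suppose that the regression function increases by at most $\delta$ across the $m$ design points to the left of $x$ and the $m$ design points to the right of $x$. Then the expected width of the band at $x$ is $\tilde O(\delta+m^{-1/2})$.
\end{theorem}

For the band of $\pi^\circ$, this is immediate from Hoeffding's inequality. The band of $\pi^*$ is wide only near a jump of the isotonic median fit. A jump at a given place forces two independent, nearly unbiased $\pm1$ walks to stay non-negative, and the ballot theorem shows that this is unlikely.

\subsection{Background and Relation to Earlier Work}

\begin{itemize}
\item[(i)] The original proof --- From \cite{CS} we keep the elimination scheme, the bound on the regret of a round by the band widths, and the coverage argument, which combines Hoeffding's inequality with a perturbation of the fit. The link between a jump of the fit and two random walks is also there, adapted from Meyer and Woodroofe \cite{MW}. We reprove all that we use. The simplification lies in the width analysis and its transfer to the bandit problem; see Section~\ref{sec:disc}.

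\item[(ii)] Multiscale bands --- Optimizing a confidence bound over windows is a known device. The band of $\pi^\circ$ is a crude relative of the sign-test bands of D\"umbgen and Johns \cite{DJ} and D\"umbgen and L\"uthi \cite{DL}, and of the band of Yang and Barber \cite{YB} for sub-Gaussian noise. Its pointwise analysis follows theirs, and we claim no novelty for it.

\item[(iii)] Jumps of isotonic fits --- Dai, Song, Barber and Raskutti \cite{DSBR} bound the probability that the Gaussian isotonic least squares fit jumps at a given place. They then control the length of a constant piece by a union bound. We use the same union bound. Their jump estimate rests on a theorem of Sparre Andersen and a comparison of Gaussian laws, neither of which is used here.

\item[(iv)] Contextual bandits --- Successive elimination goes back to \cite{EMM}, and was combined with binning of the contexts in \cite{PR}. Dey, Danait, Bhore and Ghosh \cite{DDBG} recently analyzed binned elimination for monotone rewards, obtaining $\tilde O(T^{2/3})$ in dimension one. They assume sub-Gaussian noise, and their grid is tuned to that worst case rate. Our lower bound is the usual hypercube argument, as in \cite{RZ,CS}.
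\end{itemize}

\noindent\textbf{Notation:} We assume $T\ge8$, so that $\log T\ge2$. The letters $C,c$ denote positive constants that may change between occurrences. They depend only on $\Ct$ and $L$, and on $B$ when Assumption B is in force. We write $z^+=\max\{z,0\}$ and $y_{a:b}=(y_a,\dots,y_b)$. The symbol $\med$ denotes a sample median, and $\tilde O$ hides powers of $\log T$.

\smallskip
\noindent\textbf{Outline:} Section~\ref{sec:policy} defines the policies and states the regret bounds. Section~\ref{sec:bands} does the same for the bands. Section~\ref{sec:disc} compares our argument with the original one, and Section~\ref{sec:proofs} gives all the proofs.

\section{Policies and Regret Bounds}\label{sec:policy}

\subsection{Policies}

Split the $T$ rounds into $K$ epochs of lengths $N_e=2^{e-1}\lceil\sqrt T\rceil$, cutting the last one short if necessary. Start from the uncertain set $\Unc^{(0)}=[0,1]$. Epoch $e$ runs as follows.

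\begin{itemize}
\item[(i)] If $X_t\in\Unc^{(e-1)}$, choose the arm by a fair coin. Otherwise pull the arm already assigned to the point $X_t$.
\item[(ii)] At the end of the epoch, build a band $(\hat L_j^{(e)},\hat U_j^{(e)})$ for each arm $j$. Use only the rounds of this epoch with $X_t\in\Unc^{(e-1)}$ and $A_t=j$.
\item[(iii)] Permanently assign arm $j$ to every $x\in\Unc^{(e-1)}$ with $\hat L_j^{(e)}(x)>\hat U_{1-j}^{(e)}(x)$, taking $j=0$ if both arms qualify. The points still unassigned form $\Unc^{(e)}$.
\end{itemize}

Section~\ref{sec:bands} defines two bands. The \emph{window band} gives $\pi^\circ$. The \emph{block band}, which has tuning parameters $\Gamma_1,\Gamma_2$, gives the policy $\pi^*$ of \cite{CS}. Neither policy uses $k$ or $B$.

\subsection{Regret Analysis}

\begin{theorem}\label{thm:regret}
\begin{itemize}
\item[(a)] For every $k\ge1$,
\[
\sup_{\mathcal D(\Ct,L)}\Reg_T(\pi^\circ)\le CT^{2/3}(\log T)^{1/3},
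\qquad
\sup_{\mathcal D^{(k)}(\Ct,L)}\Reg_T(\pi^\circ)\le C\sqrt{kT\log T}.
\]
\item[(b)] Over the models that also satisfy Assumption B, the policy $\pi^*$ obeys the same bounds multiplied by $\sqrt{\Gamma_2\log T}$. The least tuning parameters allowed in \cite{CS} have $\Gamma_2\le C\log T$, and the bounds are then
\[
CT^{2/3}(\log T)^{4/3}\qquad\text{and}\qquad C\sqrt{kT}(\log T)^{3/2}.
\]
\end{itemize}
\end{theorem}

Each pair of bounds implies \eqref{eq:CS}. The next two lemmas are not used in the proof. They show that the rates are right, and that part (b) cannot hold under Assumption A alone.

\begin{lemma}\label{lem:lower}
For every policy $\pi$ and every $k\ge1$,
\[
\sup_{\mathcal D^{(k)}(\Ct,L)}\Reg_T(\pi)\ge c\min\{\sqrt{kT},T^{2/3}\}.
\]
In particular, $\sup_{\mathcal D(\Ct,L)}\Reg_T(\pi)\ge cT^{2/3}$.
\end{lemma}

\begin{lemma}\label{lem:counter}
For all allowed $\Gamma_1,\Gamma_2$, we have $\sup_{\mathcal D(\Ct,L)}\Reg_T(\pi^*)\ge T/4$.
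\end{lemma}

\begin{remark}
The constant in \eqref{eq:CS} is called absolute in \cite{CS}, but the proof there lets it depend on the noise parameters through $\Gamma_1$ and $\Gamma_2$. Such dependence is unavoidable, because a small $\Ct$ permits arbitrarily large noise. Also, \cite[Lemma 1]{CS} states the lower bound $c\sqrt{kT}$ for all $k$. Theorem~\ref{thm:regret}(a) shows that it has to be truncated for large $k$.
\end{remark}

\section{Confidence Bands for Isotonic Median Functions}\label{sec:bands}

We first work in the sequence model
\[
y_i=\theta_i^*+\varepsilon_i\quad(1\le i\le n),
\qquad
\theta^*\in\mathcal M=\{\theta:0\le\theta_1\le\dots\le\theta_n\le1\},
\]
where $n\le T$ and the errors are i.i.d., symmetric, and satisfy Assumption A. A band is a pair of sequences $(l_i),(u_i)$.

\subsection{Band Construction}

Put $\lambda_0=\log(n^2T)/(2\Ct^2)$. Define $r(m)=\sqrt{\lambda_0/m}$ if this number is at most $L$, and $r(m)=\infty$ otherwise.

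\paragraph{The window band.} Set
\[
u_i=1\wedge\min_{b\ge i}\big\{\med(y_{i:b})+r(b-i+1)\big\},
\qquad
l_i=0\vee\max_{a\le i}\big\{\med(y_{a:i})-r(i-a+1)\big\}.
\]

\paragraph{The block band.} Let $\hat\theta$ minimize $\sum_i|y_i-\theta_i|$ over $\mathcal M$, with any fixed measurable rule for ties. Let $[a_g,b_g]$ be the constant piece of $\hat\theta$ that contains the index $g$. Put $\lambda=\Gamma_1^2\log n$ and $\ell=\Gamma_2\log n$, and define
\[
\hat G=\{g:\ g-a_g+1\ge\ell\ \text{ and }\ b_g-g+1\ge\ell\}.
\]
With $\min\emptyset=\infty$ and $\max\emptyset=-\infty$, set
\[
u_i=1\wedge\min_{g\in\hat G,\ g\ge i}\Big\{\hat\theta_g+\sqrt{\frac{\lambda}{b_g-g+1}}\Big\},
\qquad
l_i=0\vee\max_{g\in\hat G,\ g\le i}\Big\{\hat\theta_g-\sqrt{\frac{\lambda}{g-a_g+1}}\Big\}.
\]
This is the output of steps (i)--(vi) in \cite[Section 3.1]{CS} for the median, written in closed form. The parameters allowed there are those with
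\[
2\log3\,(\Ct^2\Gamma_1^2-1)\ge\log(1/\alpha),
\qquad
\Gamma_1\le L\sqrt{\Gamma_2},
\]
where $\alpha=T^{-2}$. (Our proofs use only $\alpha\le1/T$.) The least solution has $\Gamma_2\le C\log T$. For $n\ge3$, these conditions and $\Ct L<1/2$ give
\begin{equation}\label{eq:tuning}
\lambda_0\le\lambda\le L^2\ell,
\qquad
1<\ell\le\Gamma_2\log T.
\end{equation}
For $n\le2$ we use the trivial band $l_i=0$, $u_i=1$. The formulas already give this for $n=2$, and they degenerate for $n\le1$.

\subsection{Validity and Width of the Bands}

\begin{theorem}\label{thm:valid}
Each of the two bands satisfies $\P(l_i\le\theta_i^*\le u_i\text{ for all }i)\ge1-2/T$.
\end{theorem}

The width bounds cover two cases at once. For the window band, put $\kappa=1$. For the block band, put $\kappa=\sqrt{\Gamma_2\log T}\ge1$ and impose Assumption B.

\begin{theorem}\label{thm:width}
In either case, for integers $m\ge1$ and $m\le i\le n-m$,
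\[
\E(u_{i+1}-l_i)^+\le C\kappa\Big(\theta^*_{i+m}-\theta^*_{i-m+1}+\sqrt{\frac{\log T}{m}}\Big).
\]
\end{theorem}

\subsection{From Sequences to Functions}

Given observations at contexts $x_1<\dots<x_n$, apply either construction to the responses in that order. Let $\hat U(x)=u_i$ for the first $x_i\ge x$, and $\hat U(x)=1$ if there is none. Let $\hat L(x)=l_i$ for the last $x_i\le x$, and $\hat L(x)=0$ if there is none.

Say that a non-decreasing $f:[0,1]\to[0,1]$ has \emph{type $(q,\delta)$} if $[0,1]$ can be partitioned into at most $q$ intervals, on each of which $f$ varies by at most $\delta$. A function with $k$ constant pieces has type $(k,0)$. Every $f$ has type $(q,1/q)$ for every integer $q\ge1$: take the preimages of $q$ intervals of length $1/q$ that partition $[0,1]$.

\begin{proposition}\label{prop:band}
Let $f$ have type $(q,\delta)$, let $S\subseteq[0,1]$ be a Borel set, and let $1\le N\le T$. Draw $N$ independent pairs $(X,f(X)+\varepsilon)$. Keep a pair if $X\in S$ and an independent fair coin shows heads, and build $(\hat L,\hat U)$ from the kept pairs. Then, in either case, $\hat L\le f\le\hat U$ on $[0,1]$ with probability at least $1-2/T$, and
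\[
\E\int_S\big(\hat U(x)-\hat L(x)\big)^+dx\le C\kappa\Big(\delta+\sqrt{\frac{q\log T}{N}}\Big).
\]
\end{proposition}

\begin{remark}
This bound involves the number of rounds, not the number of kept pairs. Hence small uncertain sets and small samples need no separate treatment.
\end{remark}

\section{Discussions}\label{sec:disc}

\begin{itemize}
\item[(i)] The core of \cite{CS} is Proposition 2 there, which bounds the expected number of pieces of $\hat\theta$. Its proof occupies their Lemmas 4--8 and a dyadic covering argument. It uses an asymptotic theorem of fluctuation theory, two changes of measure, optional stopping, and a convolution estimate. The convolution arises because the height of a jump is random. We observe that the event used for coverage already confines this height to a short deterministic interval. The two walks can then be tested against a fixed threshold, where they are independent and the ballot theorem applies.

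\item[(ii)] A pointwise width bound can be integrated directly over the uncertain set. This removes the maximal spacing estimate, the stopping time, and the binomial deviation bound from the original regret analysis. It also makes the two rates special cases of one inequality, \eqref{eq:oracle} below.

\item[(iii)] For Theorem~\ref{thm:regret}(a), the reader may skip everything about the block band, including the ballot theorem. The block band keeps a computational advantage, since the window band examines order $n^2$ windows.

\item[(iv)] The paper \cite{CS} also contains offline results for general quantiles. The regret theorem needs only the median, and we do not revisit those results.
\end{itemize}

\section{Proofs}\label{sec:proofs}

\subsection{Regret bounds}

\subsubsection{Proof of Theorem~\ref{thm:regret}}

Suppose that $F_0$ and $F_1$ both have type $(q,\delta)$. Fix $e<K$ and condition on the first $e-1$ epochs. The band for arm $j$ in epoch $e$ is then exactly that of Proposition~\ref{prop:band}, with $f=F_j$, $S=\Unc^{(e-1)}$ and $N=N_e$. Let $\mathcal G$ be the event that all these bands cover their functions. Then $\P(\mathcal G^c)\le4K/T$, so $\mathcal G^c$ contributes at most $4K$ to the regret.

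Write $w_j=(\hat U_j^{(e)}-\hat L_j^{(e)})^+$. On $\mathcal G$, every assigned arm is optimal. At a point of $\Unc^{(e)}$, the two confidence intervals contain the true values and overlap, so $|F_0-F_1|\le w_0+w_1$ there. Moreover $\Unc^{(e)}\subseteq\Unc^{(e-1)}$. For a round $t$ of epoch $e+1$, the context $X_t$ is independent of the first $e$ epochs, and therefore
\[
\E\big[(F_*(X_t)-F_{A_t}(X_t))\mathbf 1_{\mathcal G}\big]
\le\E\int_{\Unc^{(e-1)}}(w_0+w_1)\,dx
\le C\kappa\Big(\delta+\sqrt{\frac{q\log T}{N_e}}\Big).
\]
Epoch $e+1$ has at most $2N_e$ rounds. We have $\sum_{e<K}N_e\le T$ and, by geometric growth, $\sum_{e<K}\sqrt{N_e}\le4\sqrt T$. The first epoch and the event $\mathcal G^c$ cost at most $N_1+4K\le C\sqrt T$. Hence the regret is at most
\begin{equation}\label{eq:oracle}
C\kappa\big(\delta T+\sqrt{qT\log T}\big).
\end{equation}
On $\mathcal D^{(k)}(\Ct,L)$, take $(q,\delta)=(k,0)$. On $\mathcal D(\Ct,L)$, take $q=\lceil(T/\log T)^{1/3}\rceil$ and $\delta=1/q$. \qed

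\subsubsection{Proof of Lemma~\ref{lem:lower}}

Since $\Ct L<1/2$, we can fix $\sigma>0$ such that $\varepsilon\sim N(0,\sigma^2)$ has $\P(0<\varepsilon\le L)>\Ct L$. Assumption A follows by concavity of the Gaussian distribution function on $[0,\infty)$. Put
\[
q=\min\{k,\lfloor T^{1/3}\rfloor\},
\qquad
\Delta=\min\{\tfrac14,\tfrac\sigma2\}\sqrt{q/T}\le\frac1{4q}.
\]
Split $[0,1]$ into consecutive intervals $J_1,\dots,J_q$ of equal length. For $\omega\in\{\pm1\}^q$, set $F_0=(i-\frac12)/q$ and $F_1=F_0+\omega_i\Delta$ on $J_i$. These models lie in $\mathcal D^{(k)}(\Ct,L)$.

Consider two sign vectors that differ only in coordinate $i$. By the chain rule, the Kullback--Leibler divergence between the two laws of the history before round $t$ is at most $(T/q)(2\Delta)^2/(2\sigma^2)\le1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. The context $X_t$ is independent of this history. So, given $X_t\in J_i$, the two probabilities of pulling the worse arm sum to at least $1/2$. Averaged over $\omega$, each round thus costs at least $\Delta/4$, and $T\Delta/4\ge c\min\{\sqrt{kT},T^{2/3}\}$. \qed

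\subsubsection{Proof of Lemma~\ref{lem:counter}}

Take $F_0(x)=x/2$, $F_1(x)=(1+x)/2$ and $\varepsilon\sim\Unif(-\eta,\eta)$, where $0<\eta\le L$. For $0<z\le L$ we have $\P(0<\varepsilon\le z)\ge z/(2L)>\Ct z$, so this model lies in $\mathcal D(\Ct,L)$.

Let $H_\eta$ be the event that the points $0,1,X_1,\dots,X_T$ are pairwise more than $4\eta$ apart. On $H_\eta$, the responses of either arm lie in $[0,1]$ and increase strictly with the context. Hence every fit satisfies $\hat\theta=y$, and all its pieces are singletons. Since $\ell>1$, the set $\hat G$ is empty, and every band is $[0,1]$. So every arm is chosen by a coin toss. The coins are independent of $H_\eta$, and $F_1-F_0=1/2$. The regret is therefore at least $\P(H_\eta)\,T/4$, and $\P(H_\eta)\to1$ as $\eta\downarrow0$. \qed

\subsection{Confidence band results}

\subsubsection{Proof of Theorem~\ref{thm:valid}}

\begin{lemma}\label{lem:window}
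There is an event $\mathcal E$ with $\P(\mathcal E^c)\le2/T$ on which, for all $1\le a\le b\le n$ and all real $z$,
\begin{align}
\text{at least half of $y_{a:b}$ are $\le z$}&\quad\Longrightarrow\quad\theta_a^*\le z+r(b-a+1),\label{eq:W1}\\
\text{at least half of $y_{a:b}$ are $\ge z$}&\quad\Longrightarrow\quad\theta_b^*\ge z-r(b-a+1).\label{eq:W2}
\end{align}
\end{lemma}

\begin{proof}
Only windows whose length $m$ has $r=r(m)\le L$ matter. Let $\mathcal E$ be the event that, in each such window, more than half of the errors are $\ge-r$ and more than half are $\le r$. By symmetry and Assumption A,
\[
\P(\varepsilon\ge-r)=\P(\varepsilon\le r)\ge\tfrac12+\Ct r.
\]
Hoeffding's inequality \cite{H} gives $\P(\mathrm{Bin}(m,p)\le m/2)\le\exp(-2m(p-\frac12)^2)$ for $p\ge\frac12$. So each of the at most $2n^2$ requirements fails with probability at most $\exp(-2\Ct^2\lambda_0)=1/(n^2T)$.

On $\mathcal E$, the premise of \eqref{eq:W1} yields an index $g\in[a,b]$ with both $y_g\le z$ and $\varepsilon_g\ge-r$. Then $\theta^*_a\le\theta^*_g=y_g-\varepsilon_g\le z+r$. The proof of \eqref{eq:W2} is symmetric.
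\end{proof}

\paragraph{Window band.} Taking $z=\med(y_{a:b})$ in \eqref{eq:W1} and \eqref{eq:W2} shows that the band covers $\theta^*$ on $\mathcal E$.

\paragraph{Block band.} We need the first-order condition for $\hat\theta$. Set $\hat\theta_0=0$ and $\hat\theta_{n+1}=1$.

\begin{lemma}\label{lem:opt}
Suppose that $0\le j\le n$ and $\hat\theta_j<\hat\theta_{j+1}$. For every $1\le a\le j$, at least half of $y_{a:j}$ are $\le\hat\theta_j$. For every $j<b\le n$, at least half of $y_{j+1:b}$ are $\ge\hat\theta_{j+1}$.
\end{lemma}

\begin{proof}
Raise $\hat\theta_a,\dots,\hat\theta_j$ by a small $\eta>0$. The new vector is still in $\mathcal M$. Each $g\in[a,j]$ with $y_g>\hat\theta_j$ has its loss reduced by $\eta$, and every other $g\in[a,j]$ has its loss increased by at most $\eta$. Optimality gives the first claim. For the second, lower $\hat\theta_{j+1},\dots,\hat\theta_b$.
\end{proof}

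Work on $\mathcal E$. Let $g\in\hat G$, and put $m=b_g-g+1\ge\ell$. By \eqref{eq:tuning}, $\sqrt{\lambda_0/m}\le\sqrt{\lambda/m}\le L$, so $r(m)\le\sqrt{\lambda/m}$. If $\hat\theta_g<1$, then Lemma~\ref{lem:opt} applies with $j=b_g$ and $a=g$, and \eqref{eq:W1} gives
\[
\theta_g^*\le\hat\theta_g+\sqrt{\lambda/m}.
\]
If $\hat\theta_g=1$, this inequality is trivial. Since $\theta^*$ is non-decreasing and at most $1$, it follows that $\theta_i^*\le u_i$ for all $i$. The lower band is symmetric. \qed

\subsubsection{Proof of Theorem~\ref{thm:width}}

Put
\[
I=[i-m+1,\,i+m],\qquad
\delta=\theta^*_{i+m}-\theta^*_{i-m+1},\qquad
\rho=\delta+\sqrt{\frac{\log T}{m}},\qquad
h=\lceil m/2\rceil.
\]
We must show that $\E(u_{i+1}-l_i)^+\le C\kappa\rho$. Since $u_{i+1}-l_i\le1$, we may assume that $\rho\le\Ct L/2<1$. We have $\lambda_0/h\le3\log T/(\Ct^2m)$ and $m\le T$, so
\begin{equation}\label{eq:small}
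r(m)\le r(h)\le2\rho/\Ct\le L,
\qquad
\P(\mathcal E^c)\le2/T\le2\rho^2.
\end{equation}

\paragraph{Window band.} On $\mathcal E$, \eqref{eq:W2} gives $\med(y_{i+1:i+m})\le\theta^*_{i+m}+r(m)$. Hence $u_{i+1}\le\theta^*_{i+m}+2r(m)$. Likewise, $l_i\ge\theta^*_{i-m+1}-2r(m)$. Therefore
\[
\E(u_{i+1}-l_i)^+\le\delta+4r(m)+\P(\mathcal E^c)\le C\rho.
\]

\paragraph{Block band.} We use Bertrand's ballot theorem \cite[Section III.1]{F}: among the $\pm1$ paths of length $p$ from $0$ to $v>0$, the fraction that are strictly positive at all times $1,\dots,p$ is $v/p$.

Let $W$ be a walk from $0$ with i.i.d.\ $\pm1$ steps of mean $\mu\ge0$. Given its endpoint, all paths are equally likely. An initial up step has probability at least $1/2$, and prefixing it turns a non-negative path into a positive one. Hence
\begin{equation}\label{eq:ballot}
\P(W_1,\dots,W_h\ge0)\le2\,\P(W_1,\dots,W_{h+1}>0)=\frac{2\,\E W_{h+1}^+}{h+1}\le2\mu+\frac2{\sqrt h},
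\end{equation}
where the last step uses $\mathrm{Var}(W_{h+1})\le h+1$.

\medskip\noindent
\emph{Step 1: A jump at a given place near $i$ has probability at most $C\rho^2$.}
Fix an integer $j$ with $|j-i|\le m/2$. The windows $[j-h+1,j]$ and $[j+1,j+h]$ lie in $I$. Suppose that $\mathcal E$ holds and $\hat\theta_j<\hat\theta_{j+1}$. Lemmas~\ref{lem:window} and~\ref{lem:opt}, applied to these two windows, give
\[
\theta^*_{i-m+1}-r(h)\le\hat\theta_j<\hat\theta_{j+1}\le\theta^*_{i+m}+r(h).
\]
Thus both fitted values are within $\zeta=\delta+r(h)$ of $\theta_g^*$, for every $g\in I$. For such $g$, the inequality $y_g\le\hat\theta_j$ implies $\varepsilon_g\le\zeta$, and $y_g\ge\hat\theta_{j+1}$ implies $\varepsilon_g\ge-\zeta$. By Lemma~\ref{lem:opt} again, both of the following events occur:
\begin{itemize}
\item for each $1\le p\le h$, at least half of $\varepsilon_j,\varepsilon_{j-1},\dots,\varepsilon_{j-p+1}$ are $\le\zeta$;
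\item for each $1\le p\le h$, at least half of $\varepsilon_{j+1},\varepsilon_{j+2},\dots,\varepsilon_{j+p}$ are $\ge-\zeta$.
\end{itemize}
These events involve disjoint sets of errors and $\zeta$ is deterministic, so they are independent. Each says that a $\pm1$ walk stays non-negative for $h$ steps. By symmetry and Assumption B, the steps have mean
\[
2\P(\varepsilon\le\zeta)-1=\P(|\varepsilon|\le\zeta)\in[0,B\zeta].
\]
Now \eqref{eq:ballot} and \eqref{eq:small} give
\begin{equation}\label{eq:jump}
\P(\hat\theta_j<\hat\theta_{j+1})\le\Big(2B\zeta+\frac2{\sqrt h}\Big)^2+\P(\mathcal E^c)\le C\rho^2.
\end{equation}

\noindent
\emph{Step 2: The band is narrow away from jumps.}
Let $D$ be the distance from $i$ to the set $\{0,n\}\cup\{j:\hat\theta_j<\hat\theta_{j+1}\}$. Then $\hat\theta$ is constant on $[i-D+1,i+D]$. If $D\ge\ell$, the indices $i$ and $i+1$ belong to $\hat G$ and have the same fitted value, so
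\[
u_{i+1}-l_i\le2\sqrt{\lambda/D}\le2L\sqrt{\ell/D}.
\]
If $D<\ell$, we use $u_{i+1}-l_i\le1$. Since $1<\ell\le\kappa^2$, in both cases
\[
(u_{i+1}-l_i)^+\le C\kappa\,(D+1)^{-1/2}.
\]
Finally, $1\le\rho^{-2}\le m/\log T\le m/2$. For an integer $0\le d<\rho^{-2}$, the indices $i\pm d$ are therefore neither $0$ nor $n$, and \eqref{eq:jump} gives $\P(D=d)\le C\rho^2$. Hence
\[
\E(D+1)^{-1/2}\le\rho+C\rho^2\sum_{0\le d<\rho^{-2}}(d+1)^{-1/2}\le C\rho.
\]
The last two displays prove the theorem. \qed

\subsubsection{Proof of Proposition~\ref{prop:band}}

Given the contexts and the coins, the kept pairs follow the sequence model with $\theta_i^*=f(x_i)$. Since $f$ is non-decreasing, coverage at the design points implies coverage on $[0,1]$. The first claim thus follows from Theorem~\ref{thm:valid}.

Let $J$ be one of the at most $q$ intervals on which $f$ varies by at most $\delta$, and fix $x\in S\cap J$. Almost surely, $x$ is not a design point. Let $M_-$ and $M_+$ count the kept contexts in $J$ to the left and to the right of $x$. Then
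\[
M_\pm\sim\mathrm{Bin}\big(N,v_\pm(x)/2\big),
\qquad
v_-(x)=\Leb(S\cap J\cap[0,x)),\quad v_+(x)=\Leb(S\cap J\cap(x,1]).
\]
If $m=\min\{M_-,M_+\}\ge1$, apply Theorem~\ref{thm:width} to the index $i$ with $x_i<x<x_{i+1}$. If $m=0$, bound the width by $1$. In both cases,
\[
\E\big[(\hat U(x)-\hat L(x))^+\,\big|\,\text{contexts, coins}\big]
\le C\kappa\Big(\delta+\sum_\pm\sqrt{\frac{\log T}{1+M_\pm}}\Big).
\]
For $M\sim\mathrm{Bin}(N,p)$ with $p>0$,
\[
\E\frac1{1+M}=\frac{1-(1-p)^{N+1}}{(N+1)p}\le\frac1{Np}.
\]
Jensen's inequality therefore gives
\[
\E(\hat U(x)-\hat L(x))^+\le C\kappa\Big(\delta+\sqrt{\frac{\log T}{N}}\sum_\pm v_\pm(x)^{-1/2}\Big).
\]
By the probability integral transform, each of $v_\pm$ maps Lebesgue measure on $S\cap J$ to Lebesgue measure on $[0,\Leb(S\cap J)]$. Hence
\[
\int_{S\cap J}v_\pm(x)^{-1/2}\,dx=2\sqrt{\Leb(S\cap J)}.
\]
Integrate over $S\cap J$ and sum over $J$. By Cauchy--Schwarz, $\sum_J\sqrt{\Leb(S\cap J)}\le\sqrt q$, which gives the second claim. \qed

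\end{document}
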